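\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\les}{\lesssim}
\newcommand{\barR}{\overline{R}}
\newcommand{\restr}{\,\llcorner\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\spt}{\operatorname{Spt}}

\begin{document}
\title{A short proof of the quantitative linearization\\ of the Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Goldman, Huesmann and Otto. It concerns an optimal coupling between the Lebesgue measure and a measure which is Wasserstein-close to a constant over a range of scales. On each of these scales, it identifies the averaged displacement with the averaged gradient of the solution of a Poisson equation, up to a quadratic error. The new ingredient is a Caccioppoli inequality for the Kantorovich potential, obtained by integrating the subgradient inequality against a cutoff. It replaces the construction of a competitor. The same inequality yields the harmonic approximation theorem for two arbitrary measures.
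\end{abstract}

\tableofcontents

\section{Introduction}

In the optimal matching problem one would like to replace the Monge-Amp\`ere equation by the Poisson equation, even though the data are atomic (see \cite{CLPS,AST}). A deterministic theorem of Goldman, Huesmann and Otto \cite{GHO} justifies this for the displacement, on all scales down to the microscopic one. We give a short and self-contained proof of this theorem. We first state a special case which needs little notation.

Fix a radial function $\eta\in C_c^\infty(B_1)$ with $\int\eta=1$ and with $\sup|\nabla^2\eta|$ bounded by a dimensional constant, and let $\eta_R:=R^{-d}\eta(\cdot/R)$. For a ball $B$ and a measure $\mu$, let $W_B(\mu,\kappa)$ be the $2$-Wasserstein distance between $\mu\restr B$ and $\kappa\,dx\restr B$, where $\kappa=\mu(B)/|B|$.

\begin{corollary}[{\cite[Cor.~1.1]{GHO}}]\label{cor:main}
Given $0\le\alpha<1$, there is $C=C(d,\alpha)$ with the following property. Let $\barR\ge C$ and let $\mu$ be a positive measure on $B_{\barR}$ of mass $|B_{\barR}|$ with
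\[
\frac1{|B_R|}W^2_{B_R}(\mu,\kappa)\le R^\alpha\qquad\forall R\in[1,\barR].
\]
Let $\pi$ be optimal for $W_{B_{\barR}}(\mu,1)$, and let $u$ solve $\Delta u=\mu-1$ in $B_{\barR}$ with $\nu\cdot\nabla u=0$ on $\partial B_{\barR}$. Then
\[
\Big|\int\eta_R(x)\Big(y-x-\int\eta_R\nabla u\Big)d\pi\Big|\le\frac{C}{R^{1-\alpha}}\qquad\forall R\in[C,\barR].
\]
\end{corollary}

The general statement is local and allows for other rates. Throughout the paper, $\pi$ is a positive measure on $\R^d\times\R^d$ with cyclically monotone support, and $\mu$ and $\lambda$ are its first and second marginals. With $X_t:=(1-t)x+ty$, its time-integrated flux $\bar j$ is given by
\begin{equation}\label{defj}
\int\xi\cdot d\bar j:=\int\!\!\int_0^1\xi(X_t)\cdot(y-x)\,dt\,d\pi .
\end{equation}
The rate is a nonnegative, nondecreasing function $\beta$ such that $\beta(R)/R$ is nonincreasing and\footnote{We write $A\les B$ for $A\le CB$, where $C$ depends only on $d$ and, if $\beta$ is involved, on $C_\beta$. Further dependencies are displayed, as in $C(r)$. A hypothesis $A\ll1$ (or $A\gg1$) asks that $A$ be below (or above) a suitable constant of the same kind.}
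\begin{equation}\label{hypbeta}
\sum_{n\ge0}\frac{\beta(2^nR)}{2^nR}\le C_\beta\frac{\beta(R)}R\quad\forall R\ge1,\qquad\beta(1)\le C_\beta .
\end{equation}

\begin{theorem}[{\cite[Th.~1.2]{GHO}}]\label{theo:main}
Let $\barR\gg1$. Assume that $\lambda$ is the Lebesgue measure on $B_{\barR}$, that
\begin{equation}\label{hypstart}
\frac1{|B_{\barR}|}\int_{(B_{\barR}\times\R^d)\cup(\R^d\times B_{\barR})}|x-y|^2d\pi\le\beta(\barR),
\end{equation}
and that
\begin{equation}\label{hypdata}
\frac1{|B_R|}W^2_{B_R}(\mu,\kappa)\le\beta(R)\qquad\forall R\in[1,\barR].
\end{equation}
Then one can choose $\barR'\in(\frac12\barR,\frac23\barR)$ so that the following holds. Let $u$ be a distributional solution of
\begin{equation}\label{defu}
\Delta u=\mu-1\ \text{ in }B_{\barR'},\qquad\nu\cdot\nabla u=\nu\cdot\bar j\ \text{ on }\partial B_{\barR'},
\end{equation}
and set $h_R:=\int\eta_R\nabla u$. Then, whenever $1\ll R\le\barR'$,
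\begin{equation}\label{weak}
\Big|\int\eta_R(x)(y-x-h_R)\,d\pi\Big|+\Big|\int\eta_R(y-h_R)(y-x-h_R)\,d\pi\Big|\les\frac{\beta(R)}R ,
\end{equation}
and every $(x,y)\in\spt\pi$ with $x\in B_R$ or $y\in B_R(h_R)$ satisfies
\begin{equation}\label{strong}
|y-x-h_R|\les R\Big(\frac{\beta(R)}{R^2}\Big)^{\frac1{d+2}}.
\end{equation}
\end{theorem}

In \cite{GHO}, this is deduced from a harmonic approximation theorem, whose proof takes up most of that paper. Our proof of Theorem~\ref{theo:main} does not pass through it. Since it has many other uses, we show in the last section that our method proves it as well. It is scale invariant, so we state it at unit scale. For arbitrary marginals $\mu$ and $\lambda$, let
\begin{equation}\label{defED}
\begin{aligned}
E&:=\frac1{|B_6|}\int_{(B_6\times\R^d)\cup(\R^d\times B_6)}|x-y|^2d\pi,\\
D&:=\frac{W^2_{B_6}(\mu,\kappa_\mu)}{|B_6|}+\frac{(\kappa_\mu-1)^2}{\kappa_\mu}+\frac{W^2_{B_6}(\lambda,\kappa_\lambda)}{|B_6|}+\frac{(\kappa_\lambda-1)^2}{\kappa_\lambda}.
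\end{aligned}
\end{equation}

\begin{theorem}[{\cite[Th.~1.4, as stated in Sec.~3.3]{GHO}}]\label{theo:harm}
Given $\tau>0$, there are $\eps(\tau)>0$ and $C(\tau)$ with the following property. If $E+D\le\eps(\tau)$, then for some $R\in(3,4)$ the solution of
\begin{equation}\label{defPhi}
\Delta\Phi=\mathrm{const}\ \text{ in }B_R,\qquad\nu\cdot\nabla\Phi=\nu\cdot\bar j\ \text{ on }\partial B_R
\end{equation}
satisfies
\begin{gather}
\int_{(B_1\times\R^d)\cup(\R^d\times B_1)}|y-x-\nabla\Phi(x)|^2d\pi\le\tau E+C(\tau)D,\label{harm1}\\
\sup_{B_2}|\nabla\Phi|^2+\sup_{B_2}|\nabla^2\Phi|^2\les E+D.\label{harm2}
\end{gather}
\end{theorem}

\subsection{Strategy of the proofs}

Where $\lambda$ is the Lebesgue measure, the displacement is a gradient: $y-x=v(y)$ with $v=\nabla w$, where $w$ is a Kantorovich potential (see Section~\ref{sec:OT}). We monitor the averages and the excess of $v$,
\[
v_R:=\eta_R*v,\qquad\Ex(R,b):=\frac1{|B_{6R}|}\int_{B_{6R}(b)}|v-b|^2 .
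\]
The ball is centered at $b$ because this is where a displacement $b$ sends the origin.

\subsubsection{The one-step improvement}

The core of the paper is the decay of the excess from one scale to the next.

\begin{proposition}\label{prop:onestep}
There are $\theta\in\{2^{-n}:n\ge4\}$, $\eps>0$ and $C_1$, depending only on $d$, with the following property. If $\lambda$ is the Lebesgue measure on $B_{6R}(b)$ and $\Ex(R,b)\le\eps R^2$, then $b':=v_R(b)$ satisfies $B_{6\theta R}(b')\subset B_R(b)$ and
\[
\Ex(\theta R,b')\le\frac\theta2\,\Ex(R,b)+\frac{C_1}{|B_{4R}|}W^2_{B_{4R}}(\mu,\kappa).
\]
\end{proposition}

A Taylor expansion of the marginal constraint shows that the averages $v_r$ almost have the mean-value property. Hence, on a small ball, $v$ is weakly close to a constant, and $w$ is close in $L^2$ to an affine function. The difficulty is to return from $w$ to $v$ in $L^2$. For this we use that
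\[
\tfrac12|y-x|^2\le w(y)-w(z)+\tfrac12|z-x|^2
\]
for $(x,y)\in\spt\pi$ and every $z$. We let $z$ be the point to which $x$ is sent by the optimal coupling for $W(\mu,\kappa)$, multiply by a cutoff, and integrate. Since both $y$ and $z$ are uniformly distributed, the two terms containing $w$ cancel, except for a term containing the gradient of the cutoff. The outcome is a Caccioppoli inequality (Lemma~\ref{lem:cacc}).

\subsubsection{Proof of Theorem \ref{theo:main}}

Under the hypotheses of Theorem~\ref{theo:main}, we iterate Proposition~\ref{prop:onestep} along
\[
R_k:=\theta^k\,\barR/6,\qquad b_0:=0,\qquad b_{k+1}:=v_{R_k}(b_k).
\]

\begin{proposition}\label{prop:camp}
As long as $R_k\gg1$, we have $B_{6R_k}(b_k)\subset B_{\barR}$ and $\Ex(R_k,b_k)\les\beta(R_k)$.
\end{proposition}

It remains to identify the averaged displacement. The same Taylor expansion shows that, between neighboring scales, the averages of $v$ and of $\nabla u$ change by the same amount up to a quadratic error. Summing these errors gives the following.

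\begin{proposition}\label{prop:shift}
There is $\barR'\in(3R_0,4R_0)$ such that, as long as $R_k\gg1$,
\[
|v_R(b_k)-h_R|\les\frac{\beta(R_k)}{R_k}\qquad\text{for }R_{k+1}\le R\le\min\{4R_k,\barR'\}.
\]
\end{proposition}

Theorem~\ref{theo:main} follows from these two propositions and an $L^\infty$ bound on the displacement.

\subsection{Comparison with earlier proofs}

Harmonic approximation was introduced in optimal transport by Goldman and Otto \cite{GO}, and extended to arbitrary measures in \cite{GHO}. The simplest earlier route to Theorem~\ref{theo:main} that we know of combines the streamlined proof of harmonic approximation by Koch and Otto \cite{KO} with \cite[Sec.~4]{GHO}. The recent extensions \cite{CKX,GKT} follow the scheme of \cite{KO}. These proofs compare $\pi$ with a competitor built from a Neumann problem. For rough data this requires an approximate orthogonality property, a regularization of the boundary flux, a restriction lemma for the Wasserstein distance, and elliptic estimates up to the boundary. To reach Theorem~\ref{theo:main}, one then selects a good radius at every scale and relates the corresponding Neumann problems to each other.

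None of these steps appears in our proof of Theorem~\ref{theo:main}. Only the radius $\barR'$ of the statement has to be selected, and all test functions are explicit. From optimal transport we use only Rockafellar's theorem and the gluing lemma. For Theorem~\ref{theo:harm} we also use the maximal theorem and one Schauder estimate.

Several ideas are taken from \cite{GHO}: the iteration with shifts of the target, which is modeled on Avellaneda and Lin \cite{AL}; the averaging over the radius; and the use of the gradient structure of $v$, with the test field of Lemma~\ref{lem:fields}(ii), to obtain a quadratic error (compare \cite[Lem.~1.13]{GHO}). The $L^\infty$ bound is that of \cite{GO} and \cite[Lem.~2.9]{GHO}, and our proof of it is close to the one in \cite{GKT}. Combining a Caccioppoli inequality with approximate harmonicity is classical in partial regularity, see for instance \cite{Ev}. Duality is used for the matching cost in \cite{AST}. Passing from potentials to their gradients is also a standard step in the stability theory of optimal maps \cite{DM}, where it is done by an interpolation inequality for convex functions which loses in the exponent. What is new here, to our knowledge, is Lemma~\ref{lem:cacc} and its use in place of a competitor.

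\section{Preliminaries}

\subsection{Notation}

Balls are open, $\nu$ is the outer normal, and $I(\cdot)$ is the indicator function. For a vector field $\xi$ and $a\in\R^d$, the vector $\nabla\xi\,a$ has components $\nabla\xi_i\cdot a$. To handle sharp cutoffs we set
\[
\ell_\rho(a,a'):=|a-a'|+\big|I(a\in B_\rho)-I(a'\in B_\rho)\big|.
\]
If $\zeta$ is $1$-Lipschitz and bounded by $1$ on $B_\rho$, and is extended by zero, then $|\zeta(a)-\zeta(a')|\le\ell_\rho(a,a')$. Moreover,
\begin{equation}\label{average}
\int_3^4\ell_\rho(a,a')\,d\rho\le2|a-a'|.
\end{equation}

On the balls where we use it, $\bar j$ is a finite measure by Lemma~\ref{lem:Linf} below. By \eqref{defj} we have $\nabla\cdot\bar j=\mu-\lambda$, and $\nu\cdot\bar j$ denotes the inner normal trace, defined by the divergence theorem. Thus \eqref{defu} and \eqref{defPhi} mean that $u$ and $\Phi$ are $W^{1,1}$ functions such that, for all $\zeta$ smooth up to the boundary,
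\begin{align}
\int_{B_{\barR'}}\nabla\zeta\cdot\nabla u&=\int_{B_{\barR'}}\nabla\zeta\cdot d\bar j,\label{weaku}\\
\int_{B_R}\nabla\zeta\cdot\nabla\Phi&=\int_{B_R}\nabla\zeta\cdot d\bar j+\int_{B_R}\zeta\,d(\mu-\lambda)\qquad\text{if }\int_{B_R}\zeta=0.\label{weakPhi}
\end{align}

\subsection{Elliptic identities}

\begin{lemma}\label{lem:fields}
Let $0<r\le s\le6$. In each of the following cases there is a smooth vector field $\xi$ with $\|\xi\|_{C^2(B_6)}\le C(r)$ and the stated properties.
\begin{itemize}
\item[(i)] $\xi$ has compact support in $B_s$, $\int\xi=0$, and $\int(\eta_r-\eta_s)\nabla g=\int\nabla\xi\,\nabla g$ for all $g\in W^{1,1}(B_s)$.
\item[(ii)] $\int\eta_r\nabla g=\int_{B_s}\nabla\xi\,\nabla g$ for all $g\in W^{1,1}(B_s)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take respectively
\[
\xi(x):=x\int_r^s\eta_t(x)\frac{dt}t\qquad\text{and}\qquad\xi(x):=x\int_r^\infty\eta_t(x)\frac{dt}t+\frac{d-1}{d|B_s|}\,x .
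\]
The $C^2$ bound is clear. Both fields are radial, hence odd and curl free, so that $\Delta\xi=\nabla(\nabla\cdot\xi)$. Since $\nabla\cdot(x\eta_t)=-t\partial_t\eta_t$, we get $\Delta\xi=\nabla(\eta_r-\eta_s)$ and $\Delta\xi=\nabla\eta_r$ respectively. The identities follow by integration by parts. There is no boundary term in (ii): for $|x|\ge r$ we have $\xi(x)=\frac{x}{d|B_1|}\big(|x|^{-d}+(d-1)s^{-d}\big)$, and the radial derivative of this expression vanishes at $|x|=s$.
\end{proof}

We also record that, for $g\in H^1(B_3)$, a ball $U\subset B_2$ of radius $2s$, $b\in\R^d$ and $0<r\le1$,
\begin{equation}\label{mollify}
\inf_{c\in\R}\int_U(g-b\cdot y-c)^2\les r^2\int_{B_3}|\nabla g|^2+s^{d+2}\sup_U|\eta_r*\nabla g-b|^2 .
\end{equation}
Indeed, $\|g-\eta_r*g\|_{L^2(B_2)}\les r\|\nabla g\|_{L^2(B_3)}$, and the oscillation of $\eta_r*g-b\cdot y$ on $U$ is at most $4s\sup_U|\eta_r*\nabla g-b|$.

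\subsection{The optimal transport problem}\label{sec:OT}

By Rockafellar's theorem \cite[Th.~2.27]{Vi}, the cyclically monotone set $\spt\pi$ is contained in
\[
\Gamma:=\{(x,y):x\in\partial\psi(y)\}
\]
for a proper, convex, lower semicontinuous function $\psi$. The set $\Gamma$ is monotone: $(x-x')\cdot(y-y')\ge0$ for any two of its elements. We set
\[
w(y):=\tfrac12|y|^2-\psi(y),\qquad v:=\nabla w .
\]
Let $(x,y)\in\Gamma$ and $z,b\in\R^d$. Expanding the squares shows that the subgradient inequality $\psi(z)\ge\psi(y)+x\cdot(z-y)$ is the same as
\begin{equation}\label{dual}
\tfrac12|y-x-b|^2\le\big(w(y)-b\cdot y\big)-\big(w(z)-b\cdot z\big)+\tfrac12|z-x-b|^2 .
\end{equation}
If $\lambda$ is the Lebesgue measure on a ball, then the convex set $\{\psi<\infty\}$ is dense in that ball and therefore contains it. There $w$ is locally Lipschitz, and $y-x=v(y)$ holds $\pi$-almost everywhere.

By \emph{normalizing at $(R,b)$} we mean replacing $\pi$ by $R^{-d}$ times its image under $(x,y)\mapsto(x/R,(y-b)/R)$, and $\psi$ by $R^{-2}\psi(b+R\,\cdot)$. Then $v$ becomes $(v(b+R\,\cdot)-b)/R$, and $R^{-2}\Ex(R,b)$ becomes $\Ex(1,0)$. The first marginal is rescaled but not translated.

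Finally, let $B$ be a ball with $\mu(B)<\infty$. The gluing lemma \cite[Lem.~7.6]{Vi} provides a measure $P$ on triples $(x,y,z)$ such that
\begin{equation}\label{glue}
(x,y)\text{ has law }\pi\restr(B\times\R^d),\quad z\text{ has law }\kappa\,dz\restr B,\quad\int|x-z|^2dP=W_B^2(\mu,\kappa).
\end{equation}

\subsubsection{An $L^\infty$ bound on the displacement}

Let $\Omega$ be the set of all $(x,y)\in\Gamma$ for which the segment $[x,y]$ meets $B_5$.

\begin{lemma}\label{lem:Linf}
Let $f\ge0$ satisfy $\int_{B_6}f^2\ll1$. Assume that for almost every $z\in B_6$ there is $(x',y')\in\Gamma$ with $|x'-z|\le f(z)$ and $|y'-z|\le f(z)$. Then every $(x,y)\in\Omega$ satisfies
\[
|x-y|\les\Big(\int_{B_6}f^2\Big)^{\frac1{d+2}} .
\]
Moreover, with $r=|x-y|/8$, we have $f>r$ almost everywhere on $B_r(\frac{x+y}2)\subset B_6$.
\end{lemma}

\begin{proof}
Assume $x\ne y$ and let $r:=\min\{|x-y|/8,1/5\}$. There is a point $q\in[x,y]\cap B_{5+4r}$ at distance at least $4r$ from both $x$ and $y$. Note that $B_r(q)\subset B_6$. If $x',y'\in B_{2r}(q)$, then each of the vectors $y-y'$ and $x'-x$ makes an angle of less than $30^\circ$ with $y-x$. Hence $(x-x')\cdot(y-y')<0$, and $(x',y')\notin\Gamma$. It follows that $f>r$ almost everywhere on $B_r(q)$, so that $|B_1|r^{d+2}\le\int_{B_6}f^2\ll1$. This forces $r=|x-y|/8$, and then $q$ is the midpoint.
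\end{proof}

If $\lambda$ is the Lebesgue measure on $B_6$ and $\Ex(1,0)\ll1$, the lemma applies with $f=|v|$. In particular $\Omega\subset\R^d\times B_6$, and we obtain
\begin{equation}\label{Linf}
\sup_\Omega|x-y|\les\Ex(1,0)^{\frac1{d+2}},\qquad\pi(\Omega)\les1,\qquad\int_\Omega|x-y|^2d\pi\les\Ex(1,0).
\end{equation}

\section{The one-step improvement}

\subsection{A Caccioppoli inequality}

We allow for an arbitrary second marginal, since this does not change the proof. In the setting of Theorem~\ref{theo:main}, the first term on the right-hand side of \eqref{cacc} is zero.

\begin{lemma}\label{lem:cacc}
Let $B$ be $B_4$ or $B_6$. Let $F\ll1$, $D\ge0$ and $M:=F^{\frac1{d+2}}$. Assume that $\psi$ is finite on $B_3$, that $|x-y|\les M$ for all $(x,y)\in\Gamma$ with $y\in B_3$, and that
\[
\mu(B)\les1,\qquad\int_{B\times\R^d}|x-y|^2d\pi\les F,\qquad W^2_B(\mu,\kappa)\les D .
\]
Let $U=B_{2s}(p)\subset B_2$ and $|b|^2\les F$. Let $\chi\in C_c^\infty(U;[0,1])$ be equal to $1$ on $B_s(p)$, with $s|\nabla\chi|+s^2|\nabla^2\chi|\les1$. Set $\tilde w:=w-b\cdot y-c_0$, where $c_0$ is such that $\phi:=\chi^2\tilde w$ has $\int\phi\,dy=0$. Then
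\begin{equation}\label{cacc}
\int_{\R^d\times B_s(p)}|y-x-b|^2d\pi\le4\int\phi\,d\lambda+\frac C{s^2}\Big(\inf_{c\in\R}\int_U(w-b\cdot y-c)^2+MF+D\Big).
\end{equation}
\end{lemma}

\begin{proof}
Since $\tilde w$ vanishes somewhere in $U$ and $|\nabla\tilde w|=|v-b|\les M$ in $U$, we have $|\tilde w|\les M$ in $U$. Take $P$ from \eqref{glue} and translate its third variable by $b$, so that $z$ has law $\kappa\,dz\restr(B+b)$. Put
\[
e:=|y-x-b|,\qquad a:=|z-x-b| .
\]
Then $|y-z|\le e+a$, $\int e^2dP\les F$ and $\int a^2dP\les D$. We claim that, $P$-almost everywhere,
\begin{equation}\label{pointwise}
\tfrac14\chi^2(y)e^2\le\phi(y)-\phi(z)+\frac C{s^2}\Big(I(z\in U)\,\tilde w^2(z)+Me^2+a^2\Big).
\end{equation}

If $z\in U$, we multiply \eqref{dual} by $\chi^2(y)$ and get
\[
\tfrac12\chi^2(y)e^2\le\phi(y)-\phi(z)+\big(\chi^2(z)-\chi^2(y)\big)\tilde w(z)+\tfrac12a^2 .
\]
Writing $\chi^2(z)-\chi^2(y)=2\chi(y)(\chi(z)-\chi(y))+(\chi(z)-\chi(y))^2$, we see that
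\[
\big|\big(\chi^2(z)-\chi^2(y)\big)\tilde w(z)\big|\les\chi(y)\frac{e+a}s|\tilde w(z)|+M\frac{(e+a)^2}{s^2},
\]
and \eqref{pointwise} follows from Young's inequality.

If $z\notin U$, then $\phi(z)=0$ and $\chi(y)\les(e+a)/s$. Since $e^2+|\tilde w(y)|\les M$ whenever $y\in U$, we have $\chi^2(y)e^2+|\phi(y)|\les M(e+a)^2/s^2$. This gives \eqref{pointwise} again.

We now integrate \eqref{pointwise} against $P$. Since $y\in U$ implies $x\in B$, the integrals of $\chi^2(y)e^2$ and of $\phi(y)$ are the same as against $\pi$. Since $U\subset B+b$, we have $\int\phi(z)\,dP=\kappa\int\phi=0$. As $\kappa\les1$, this proves \eqref{cacc} with $\int_U\tilde w^2$ in place of the infimum. Finally, for every $c\in\R$ we have $|c|\int\chi^2=|\int\chi^2(\tilde w-c)|$. Hence $c^2|U|\les\int_U(\tilde w-c)^2$, and so $\int_U\tilde w^2\les\int_U(\tilde w-c)^2$.
\end{proof}

\subsection{Linearization on nearby scales}

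In the rest of this section, $\lambda$ is the Lebesgue measure on $B_6$, and we write
\[
F:=\Ex(1,0)\ll1,\qquad D:=W^2_{B_4}(\mu,\kappa).
\]

\begin{lemma}\label{lem:lin}
Let $0<r\le s$ and $B_s(p)\subset B_4$. Then
\begin{equation}\label{lin1}
|v_r(p)-v_s(p)|\le C(r)\big(F+\sqrt D\big).
\end{equation}
If $u\in W^{1,1}(B_s)$ solves $\Delta u=\mu-1$ in $B_s$, then
\begin{equation}\label{lin2}
\Big|v_r(0)-v_s(0)-\int(\eta_r-\eta_s)\nabla u\Big|\le C(r)F .
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi$ be the field of Lemma~\ref{lem:fields}(i), translated by $p$. Since $v$ is a gradient and $\lambda$ is the Lebesgue measure on $B_4$,
\[
v_r(p)-v_s(p)=\int\nabla\xi(y)(y-x)\,d\pi\qquad\text{and}\qquad\int\xi(y)\,d\pi=0 .
\]
Therefore, by Taylor's formula and \eqref{Linf},
\[
\Big|v_r(p)-v_s(p)+\int\xi\,d\mu\Big|=\Big|\int_\Omega\big(\xi(x)-\xi(y)-\nabla\xi(y)(x-y)\big)d\pi\Big|\le C(r)F .
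\]
With $P$ from \eqref{glue} for $B=B_4$, we have $\int\xi\,d\mu=\int(\xi(x)-\xi(z))\,dP$. By \eqref{Linf}, the mass of $P$ is $\mu(B_4)\les1$. So $|\int\xi\,d\mu|\le C(r)\sqrt D$, which proves \eqref{lin1}. For $p=0$ we also have $\int(\eta_r-\eta_s)\nabla u=\int\nabla\xi\,\nabla u=-\int\xi\,d\mu$, which proves \eqref{lin2}.
\end{proof}

\subsection{Proof of the one-step improvement}

\begin{proof}[Proof of Proposition~\ref{prop:onestep}]
After normalizing at $(R,b)$, we have $R=1$, $b=0$, $F\le\eps$ and $b'=v_1(0)$. By the Cauchy-Schwarz inequality, $|b'|+\sup_{B_1}|\nabla v_1|\les\sqrt F$. Let $\theta\le\frac1{16}$ be fixed below, and let $\eps$ be so small that $|b'|\le\theta$. Then
\[
U:=B_{12\theta}(b')\subset B_{13\theta}\subset B_1 .
\]
Let $r:=\theta^{(d+4)/2}$. By \eqref{lin1} with $s=1$,
\[
\sup_U|v_r-b'|\le C\theta\sqrt F+C(\theta)\big(F+\sqrt D\big),
\]
so that \eqref{mollify} gives
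\[
\inf_{c\in\R}\int_U(w-b'\cdot y-c)^2\le C\theta^{d+4}F+C(\theta)(F^2+D).
\]
Thanks to \eqref{Linf}, Lemma~\ref{lem:cacc} applies with $B=B_4$, $s=6\theta$, and with $b'$ as both center and shift. Here $\int\phi\,d\lambda=0$. Dividing \eqref{cacc} by $|B_{6\theta}|$, we find
\[
\Ex(\theta,b')\le\big(C\theta^2+C(\theta)F^{\frac1{d+2}}\big)F+C(\theta)D .
\]
We first fix a dyadic $\theta$ with $C\theta^2\le\theta/4$, and then $\eps$ with $C(\theta)\eps^{\frac1{d+2}}\le\theta/4$.
\end{proof}

\section{Quantitative bounds on the displacement}

In this section the hypotheses of Theorem~\ref{theo:main} are in force, and $\Ex_k:=\Ex(R_k,b_k)$. This includes the setting of Corollary~\ref{cor:main}, with $\beta(R)=R^\alpha$: the optimal coupling has cyclically monotone support, and \eqref{hypstart} is the case $R=\barR$ of \eqref{hypdata}. We will use freely that
\[
\beta(R)\le\beta(tR)\le t\beta(R)\quad\text{and}\quad\beta(R)\le C_\beta R\qquad\text{for }t,R\ge1 .
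\]
In particular, $\beta(R)/R^2$ is as small as we wish when $R\gg1$.

\subsection{The Campanato iteration}

\begin{proof}[Proof of Proposition~\ref{prop:camp}]
Let $A:=\max\{6,8C_1/\theta\}$. We show by induction that $B_{6R_k}(b_k)\subset B_{\barR}$ and $\Ex_k\le A\beta(R_k)$. For $k=0$ this follows from \eqref{hypstart}. If it holds for $k$ and $R_k\gg1$, then $\Ex_k\le\eps R_k^2$. Proposition~\ref{prop:onestep} and \eqref{hypdata} then give $B_{6R_{k+1}}(b_{k+1})\subset B_{R_k}(b_k)$ and
\[
\Ex_{k+1}\le\frac\theta2A\beta(R_k)+C_1\beta(4R_k)\le\Big(\frac A2+\frac{4C_1}\theta\Big)\beta(R_{k+1})\le A\beta(R_{k+1}).\qedhere
\]
\end{proof}

\subsection{Choice of a good radius}

The boundary condition in \eqref{defu} enters only through the next lemma.

\begin{lemma}\label{lem:top}
There is $\barR'\in(3R_0,4R_0)$ such that
\[
|v_R(0)-h_R|\les\frac{\beta(R_0)}{R_0}\qquad\forall R\in[R_0,\barR'].
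\]
In the setting of Corollary~\ref{cor:main}, the same estimate holds with $\barR'=\barR$.
\end{lemma}

\begin{proof}
We normalize at $(R_0,0)$, so that $\barR=6$ and the desired bound is $\Ex(1,0)$. Let $\rho$ be a candidate for $\barR'$, and let $1\le R\le\rho$. Take $\xi$ from Lemma~\ref{lem:fields}(ii) with $r=R$ and $s=\rho$. Let $G:=\nabla\xi$ in $B_\rho$ and $G:=0$ elsewhere. We apply that lemma to $u$ and to $w$, and use \eqref{weaku}:
\[
h_R-v_R(0)=\int G\,d\bar j-\int Gv=\int\!\!\int_0^1\big(G(X_t)-G(y)\big)(y-x)\,dt\,d\pi .
\]
For $\rho\in(3,4)$ only pairs in $\Omega$ contribute, and so
\[
|h_R-v_R(0)|\les\int_\Omega\int_0^1\ell_\rho(X_t,y)\,|x-y|\,dt\,d\pi .
\]
The right-hand side does not depend on $R$. By \eqref{average} and \eqref{Linf}, its integral over $\rho\in(3,4)$ is $\les\Ex(1,0)$, so some $\rho$ has the required property.

In the setting of Corollary~\ref{cor:main}, $\pi$-almost every segment lies in $B_6$. Thus $\nu\cdot\bar j=0$ on $\partial B_6$, and for $\rho=6$ we directly have $|G(X_t)-G(y)|\les|x-y|$ and $\int|x-y|^2d\pi\les\Ex(1,0)$.
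\end{proof}

\subsection{Identification of the shift}

\begin{proof}[Proof of Proposition~\ref{prop:shift}]
Take $\barR'$ from Lemma~\ref{lem:top} and set $m_k(R):=v_R(b_k)-h_R$. We first change the radius. Normalizing at $(R_k,b_k)$ and applying \eqref{lin2}, we get
\begin{equation}\label{radius}
|m_k(R)-m_k(R_k)|\les\frac{\Ex_k}{R_k}\qquad\text{for }R_{k+1}\le R\le\min\{4R_k,\barR'\}.
\end{equation}
We next change the center. By the Cauchy-Schwarz inequality, $|b_{k+1}-b_k|\les\sqrt{\Ex_k}$, and
\[
|\nabla v_{R_{k+1}}|=|\nabla\eta_{R_{k+1}}*(v-b_k)|\les\frac{\sqrt{\Ex_k}}{R_k}\qquad\text{in }B_{R_k}(b_k).
\]
This ball contains $b_{k+1}$, and hence
\begin{equation}\label{center}
|m_{k+1}(R_{k+1})-m_k(R_{k+1})|\les\frac{\Ex_k}{R_k}.
\end{equation}
Lemma~\ref{lem:top} bounds $m_0(R_0)$. Adding up \eqref{radius} and \eqref{center}, and using Proposition~\ref{prop:camp}, we conclude that
\[
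|m_k(R)|\les\sum_{i=0}^k\frac{\beta(R_i)}{R_i}\les\frac{\beta(R_k)}{R_k}.
\]
The last step is \eqref{hypbeta}, since $\theta$ is dyadic.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $1\ll R\le\barR'$, and choose $k\ge0$ with $R_{k+1}\le R\le4R_k$. Write $b:=b_k$ and $h:=h_R$. Since $|v_R(b)-b|\les\sqrt{\Ex_k}$, Propositions~\ref{prop:camp} and~\ref{prop:shift} give
\begin{equation}\label{hb}
|v_R(b)-h|\les\frac{\beta(R)}R\qquad\text{and}\qquad|h-b|\les\sqrt{\beta(R)} .
\end{equation}
In particular $|h-b|\le R_k$. Let $S$ be the set of $(x,y)\in\spt\pi$ with $x\in B_{5R_k}$ or $y\in B_{5R_k}(b)$. It contains all pairs of $\spt\pi$ with $x\in B_R$ or $y\in B_R(b)\cup B_R(h)$.

\medskip
\noindent{\sc Step 1.} By \eqref{Linf}, normalized at $(R_k,b)$, we have $|y-x-b|\les R(\beta(R)/R^2)^{\frac1{d+2}}$ on $S$. By \eqref{hb} and $\beta(R)\le R^2$, the vector $h-b$ obeys the same bound. This proves \eqref{strong}.

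\medskip
\noindent{\sc Step 2.} The other two estimates in \eqref{Linf}, together with \eqref{hb}, give
\begin{equation}\label{L2}
\int_S\big(|y-x-b|+|h-b|\big)^2d\pi\les R^d\beta(R).
\end{equation}
Since $\lambda$ is the Lebesgue measure on $B_R(b)$,
\[
\Big|\int\eta_R(y-b)(y-x-h)\,d\pi\Big|=|v_R(b)-h|\les\frac{\beta(R)}R .
\]
The three weights $\eta_R(y-b)$, $\eta_R(x)$ and $\eta_R(y-h)$ vanish on $\spt\pi\setminus S$. They differ from each other by at most $CR^{-d-1}(|y-x-b|+|h-b|)$. By \eqref{L2}, exchanging one for another changes the integral by $\les\beta(R)/R$. This proves \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By the last statement of Lemma~\ref{lem:top}, the proofs of Proposition~\ref{prop:shift} and Theorem~\ref{theo:main} apply with $\barR'=\barR$, and cover all $1\ll R\le4R_0$. For $4R_0<R\le\barR$, take $b=0$ and $S=\spt\pi$. Then \eqref{hb} follows from Lemma~\ref{lem:top}, \eqref{L2} follows from \eqref{hypstart} and $\pi(S)=|B_{\barR}|$, and Step~2 applies unchanged.
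\end{proof}

\section{The harmonic approximation result}

We now prove Theorem~\ref{theo:harm}. Let $E$ and $D$ be as in \eqref{defED}, and set
\[
F:=E+D\ll1,\qquad M:=F^{\frac1{d+2}},\qquad\delta:=F+(DF)^{\frac14}.
\]
We assume $F>0$, the other case being trivial. Note that $|\kappa_\mu-1|+|\kappa_\lambda-1|\les\sqrt D\le\delta\les\sqrt F$.

Let $P$ be as in \eqref{glue} with $B=B_6$, and let $Q$ be its analog for the second marginal. Thus, under $Q$, the pair $(x,y)$ has law $\pi\restr(\R^d\times B_6)$, the point $z$ has law $\kappa_\lambda\,dz\restr B_6$, and
\[
\int|y-z|^2dQ\les D,\qquad\int|x-y|^2dQ\les E .
\]
Let $f^2(z)$ be the conditional mean of $(|x-y|+|y-z|)^2$ given $z$ under $Q$. Then $f$ satisfies the hypotheses of Lemma~\ref{lem:Linf}, with $\int_{B_6}f^2\les F$. As $F\ll1$, the convex set $\{\psi<\infty\}$ meets every ball of radius $\frac14$ contained in $B_6$, and so it contains $B_5$. Moreover,
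\begin{equation}\label{bounds}
\sup_\Omega|x-y|\les M\qquad\text{and}\qquad\int_{B_5}|v|^2\les F .
\end{equation}
The first bound is Lemma~\ref{lem:Linf}. For the second, apply the last statement of that lemma to the pair $(y-v(y),y)$. It shows that $|v|\les\mathcal Mf$ almost everywhere in $B_5$, where $\mathcal Mf$ is the Hardy-Littlewood maximal function of $f$ extended by zero. We conclude by the maximal theorem $\|\mathcal Mf\|_{L^2}\les\|f\|_{L^2}$.

\subsection{Choice of a good radius}

Since $\lambda$ may be singular, the values of $v$ almost everywhere no longer give the displacement. By monotonicity, they still do so in a weak sense.

\begin{lemma}\label{lem:flux}
There is $R\in(3,4)$ such that every $1$-Lipschitz function $\zeta:B_R\to[-1,1]$ satisfies
\[
\Big|\int_{B_R}\zeta\,d(\mu-\lambda)\Big|+\Big|\int_{B_R}\zeta\,d\bar j-\int_{B_R}\zeta v\Big|\les\delta .
\]
\end{lemma}

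\begin{proof}
By \eqref{average}, \eqref{bounds} and Fubini's theorem, we can choose $R\in(3,4)$ such that
\begin{multline}\label{goodR}
\int\ell_R(x,z)\,dP+\int\ell_R(y,z)\,dQ+\int\!\!\int_0^1\ell_R(X_t,z)|x-y|\,dt\,dQ\\
+\int_{\{||z|-R|\le\delta\}}|v|\les\sqrt D+F+\delta\les\delta .
\end{multline}
We extend $\zeta$ by zero. Treating its positive and negative parts separately, we may assume $\zeta\ge0$. The first two terms of \eqref{goodR} show that both $\int\zeta\,d\mu$ and $\int\zeta\,d\lambda$ are within $C\delta$ of $\int\zeta\,dz$. Since $\Omega\subset\R^d\times B_6$, the third term shows that $\int\zeta\,d\bar j$ is within $C\delta$ of $\int\zeta(z)(y-x)\,dQ$. As $|\kappa_\lambda-1|\les\delta$, it remains to prove that
\[
g:=\int\zeta(z)\big(v(z)-(y-x)\big)dQ\qquad\text{satisfies}\qquad|g|\les\delta .
\]
Let $k\in\R^d$ with $|k|=\delta$. For almost every $z\in B_R$, the pair $(z+k-v(z+k),z+k)$ belongs to $\Gamma$. Monotonicity gives $\big(v(z+k)-(y-x)\big)\cdot(z+k-y)\le|z+k-y|^2$ for $(x,y)\in\Gamma$, and thus
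\[
k\cdot\big(v(z+k)-(y-x)\big)\le2\delta^2+2|y-z|^2+|y-z|\big(|v(z+k)|+|x-y|\big).
\]
We integrate this against $\zeta(z)\,dQ$. By \eqref{bounds}, the right-hand side contributes $\les\delta^2+\sqrt{DF}\les\delta^2$. On the left-hand side, replacing $v(z+k)$ by $v(z)$ costs at most
\[
\delta\,\kappa_\lambda\int|\zeta(z-k)-\zeta(z)|\,|v(z)|\,dz\les\delta^2,
\]
where we used the last term of \eqref{goodR}. Hence $k\cdot g\le C\delta^2$ whenever $|k|=\delta$, which is the claim.
\end{proof}

\subsection{Proof of the harmonic approximation result}

\begin{proof}[Proof of Theorem~\ref{theo:harm}]
Let $R$ be given by Lemma~\ref{lem:flux}, and let $\Phi$ solve \eqref{defPhi}.

\medskip
\noindent{\sc Step 1.} We show that
\begin{equation}\label{close}
\sup_{B_{5/2}}|\nabla\Phi-v_r|\le C(r)\,\delta\qquad\text{for }0<r\le\tfrac12 .
\end{equation}
Given $p\in B_{5/2}$ and $1\le i\le d$, let $\omega$ be the solution with mean zero of
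\[
\Delta\omega=\partial_i\eta_r(\cdot-p)\ \text{ in }B_R,\qquad\nu\cdot\nabla\omega=0\ \text{ on }\partial B_R .
\]
It is smooth up to the boundary, and the Schauder estimate for the Neumann problem \cite{Na} gives $\|\omega\|_{C^2(B_R)}\les\|\Delta\omega\|_{C^1(B_R)}\le C(r)$. We use in turn the mean-value property of $\nabla\Phi$, integration by parts, and \eqref{weakPhi}:
\begin{align*}
\big(\nabla\Phi(p)-v_r(p)\big)_i&=\int\eta_r(\cdot-p)\,\partial_i(\Phi-w)=\int_{B_R}\nabla\omega\cdot\nabla(\Phi-w)\\
&=\int_{B_R}\nabla\omega\cdot d\bar j-\int_{B_R}\nabla\omega\cdot v+\int_{B_R}\omega\,d(\mu-\lambda).
\end{align*}
Lemma~\ref{lem:flux} now yields \eqref{close}. Taking $r=\frac12$ and using \eqref{bounds}, we get $\sup_{B_{5/2}}|\nabla\Phi|\les\sqrt F$. Since $\nabla\Phi$ is harmonic, \eqref{harm2} follows.

\medskip
\noindent{\sc Step 2.} Let $0<s\le\frac14$, $p\in B_{3/2}$, $U:=B_{2s}(p)$ and $b:=\nabla\Phi(p)$. We claim that
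\begin{equation}\label{local}
\int_{\R^d\times B_s(p)}|y-x-\nabla\Phi(p)|^2d\pi\le Cs^{d+2}F+C(s)\big(MF+\sqrt{DF}\big).
\end{equation}
Let $r:=s^{(d+4)/2}$. By \eqref{close} and \eqref{harm2}, $\sup_U|v_r-b|\le Cs\sqrt F+C(s)\delta$. Hence, by \eqref{mollify},
\[
\inf_{c\in\R}\int_U(w-b\cdot y-c)^2\le Cs^{d+4}F+C(s)\delta^2 .
\]
By \eqref{bounds}, Lemma~\ref{lem:cacc} applies with $B=B_6$. Since $\delta^2+D\les MF+\sqrt{DF}$, only the term $\int\phi\,d\lambda$ in \eqref{cacc} remains to be estimated. In $U$ we have $\nabla^2\tilde w\le\mathrm{id}$ as distributions, and $|\tilde w|+|\nabla\tilde w|\les1$. Thus $\phi=\chi^2\tilde w$ satisfies $\nabla^2\phi\le C(s)\,\mathrm{id}$ in $\R^d$. By Poincar\'e's inequality and \eqref{bounds}, $\int|\nabla\phi|^2\le C(s)F$. As $\int\phi\,dz=0$, we obtain
\[
\int\phi\,d\lambda=\int\big(\phi(y)-\phi(z)\big)dQ\le\int\big(|\nabla\phi(z)||y-z|+C(s)|y-z|^2\big)dQ\le C(s)\sqrt{DF}.
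\]
This proves \eqref{local}.

\medskip
\noindent{\sc Step 3.} Assume $F$ so small that $|x-y|\le s$ on $\Omega$. Then $\pi$-almost all pairs in \eqref{harm1} have $y\in B_{3/2}$. Cover $B_{3/2}$ by $\les s^{-d}$ balls $B_s(p)$ with $p\in B_{3/2}$. For $(x,y)\in\Gamma$ with $y\in B_s(p)$, \eqref{harm2} gives $|\nabla\Phi(x)-\nabla\Phi(p)|\les s\sqrt F$. Summing \eqref{local} and using $\lambda(B_6)\les1$, we find
\[
\int_{\R^d\times B_{3/2}}|y-x-\nabla\Phi(x)|^2d\pi\le Cs^2F+C(s)\big(MF+\sqrt{DF}\big).
\]
Choose $s$ with $Cs^2\le\tau/3$, and then $\eps(\tau)$ so small that $C(s)M\le\tau/3$. By Young's inequality, $C(s)\sqrt{DF}\le\frac\tau3F+C(\tau)D$. Since $F=E+D$, this proves \eqref{harm1}.
\end{proof}

\end{document}
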